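# A sharp Kleene theorem for partial Conway semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom, Ésik and Kuich proved that the recognizable and the rational elements of a partial Conway semiring coincide. We determine the exact cost of this equality. The behavior $\alpha A^*\beta$ of an $n$-state automaton has a rational expression with $4^n-1$ occurrences of entries of $\alpha,A,\beta$, and no shorter expression works in general. The lower bound already holds for languages: the closed walks at a vertex of the complete $n$-vertex digraph have alphabetic width exactly $4^{n-1}$. This closes the exponential gap between the Ehrenfeucht–Zeiger lower bound $2^{n-1}$ and the state elimination upper bound. We also show that, for automata with two-sided coefficients, the equality itself needs only the fixed point identities.

## 1. Introduction

### Setting

We follow [1]. A *partial $^*$-semiring* is a semiring $S$ with a star operation defined on an ideal $D$. Write $a^+=aa^*$. It is a *partial Conway semiring* if

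$$(a+b)^*=a^*(ba^*)^*\quad(a,b\in D),\qquad (ab)^*=1+a(ba)^*b\quad(a\in D\text{ or }b\in D).$$

The star of a square matrix over $D$ is defined recursively, with $d$ of size $1\times1$, by

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}(a+bd^*c)^*&(a+bd^*c)^*bd^*\\(d+ca^*b)^*ca^*&(d+ca^*b)^*\end{pmatrix}.\tag{1}$$

Fix a subsemiring $S_0$ and a set $\Sigma\subseteq D$. An *automaton* $(\alpha,A,\beta)$ has initial and final vectors over $S_0$ and a transition matrix whose entries are finite sums of terms $xa$, with $x\in S_0$ and $a\in\Sigma$. Its *behavior* is $\alpha A^*\beta$.

Let $\mathrm{Rat}'$ be the closure of $\Sigma\cup\{0\}$ under sum, product, $^+$, and left and right multiplication by $S_0$. Put $\mathrm{Rat}=S_0+\mathrm{Rat}'$.

An *expression* is built from letters and $0,1$ using $+,\cdot,{}^*,{}^+$. Its (alphabetic) *width* is its number of occurrences of letters. The width of a language or series is the least width of an expression denoting it.

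### Previous results

The main theorem of Bloom, Ésik and Kuich [1, Theorem 6.11] states that in a partial Conway semiring the behaviors of automata are exactly the elements of $\mathrm{Rat}$. It gives no size bounds. It has been extended to partial Conway theories [9] and to hemirings [3], in each case assuming analogues of the Conway identities.

For languages, state elimination [2, 12] gives width $O(|\Sigma|4^n)$ for $n$ states; see [5, 8]. Ehrenfeucht and Zeiger [4] proved the lower bound $2^{n-1}$ for walks in the complete $n$-vertex digraph. To my knowledge, the base $2$ has not been improved since. Bounds of the form $2^{\Omega(n)}$ are also known for binary alphabets [7] (see also [6]) and for matrix inversion by noncommutative formulas over a field [10].

### New results

**Theorem 1 (sharp Kleene theorem).** Let $n\ge1$, and let $\Gamma$ consist of distinct letters $\alpha_i,a_{ij},\beta_j$ for $1\le i,j\le n$. Write $A=(a_{ij})$.

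1. There is an expression over $\Gamma$ of width $4^n-1$ that evaluates to $\alpha A^*\beta$ for every $n$-state automaton in every partial Conway semiring.
2. No expression of smaller width has this property. More strongly, let $\mathbb K$ be any semiring with a morphism to the Boolean semiring $\mathbb B$. Then the series $\alpha A^*\beta\in\mathbb K\langle\!\langle\Gamma^*\rangle\!\rangle$ has width exactly $4^n-1$, even if scalars from $\mathbb K$ may be used free of charge.
3. For the same $\mathbb K$, the behavior $(A^*)_{11}$ has width exactly $4^{n-1}$.

For example, $\mathbb K$ may be $\mathbb B$, $\mathbb N$, $\mathbb R_{\ge0}$ or the tropical semiring. The lower bounds come from the next theorem, which allows arbitrary, possibly ambiguous, regular expressions. A walk is identified with its word of edges, and complete digraphs have loops.

**Theorem 2.** Consider the complete digraph on $[n]=\{1,\dots,n\}$.

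1. Add vertices $s,t$, all edges $s\to i$ and $i\to t$ for $i\in[n]$, and the edge $s\to t$. The language of walks from $s$ to $t$ has width exactly $4^n$.
2. The language of walks from $1$ to $1$ has width exactly $4^{n-1}$.
3. For $n\ge2$, the language of walks from $1$ to $2$ has width between $3\cdot4^{n-2}$ and $6\cdot4^{n-2}$.
4. For every group $H$ of order $n$, the language of words over the alphabet $H$ with product $1$ has width exactly $4^{n-1}$.

These bounds use growing alphabets. We make no optimality claim for a fixed alphabet or for coefficients in a ring.

We also weaken the hypotheses of the Kleene theorem. A *two-sided automaton* has transition entries that are finite sums of terms $xay$, with $x,y\in S_0$ and $a\in\Sigma$. When $S_0$ commutes with $\Sigma$, as it does for power series, these are exactly the automata defined above.

**Theorem 3.** Let $S$ be a partial $^*$-semiring in which $a^*=1+aa^*=1+a^*a$ for all $a\in D$. Then the behaviors of two-sided automata, computed by (1), are exactly the elements of $\mathrm{Rat}$.

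In Section 5 we check that this hypothesis is strictly weaker than the Conway identities and that Theorem 3 implies [1, Theorem 6.11].

### Method

To each letter occurrence we attach a *tag*: the set of endpoints of all subexpressions containing it. For an expression denoting the closed walks at $x$, we prove that every vertex set $T\ni x$ is the tag of at least $3^{|T|-1}$ occurrences. Summing over $T$ gives $4^{n-1}$.

Assigning endpoints to subexpressions, and examining minimal starred subexpressions that cover given walks, are ideas from [4]. The counting by tags is the new ingredient.

## 2. Typed expressions

Let $V$ be a finite set, with a letter $a_{ij}$ for each edge $(i,j)\in V^2$. A *walk in $T\subseteq V$* has all its vertices in $T$. The empty word is a walk from $i$ to $i$ for every $i$. Write $V-v$ for $V\setminus\{v\}$.

We identify an expression with its syntax tree, in which sums and products are binary. For nodes, $G\le H$ means that $G$ is at or below $H$; we also say that $H$ *contains* $G$. The language of $G$ is $L(G)$.

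An expression without $^+$ is *typed over $V$* if every node has a type $(i,j)\in V^2$, consisting of a *source* $i$ and a *target* $j$, subject to these rules:

- A leaf $a_{ij}$ has type $(i,j)$, a leaf $1$ has a type $(i,i)$, and a leaf $0$ has any type.
- A sum has the same type as both its children.
- A product of type $(i,j)$ has children of types $(i,k)$ and $(k,j)$. We call $k$ its *middle vertex*.
- A star and its child have the same type, of the form $(i,i)$.

Every word of a node of type $(i,j)$ is a walk from $i$ to $j$. Identifying two vertices, in both types and letters, preserves these rules.

**Lemma 4.** If $L(E)$ is a nonempty set of walks from $p$ to $q$, then there is a typed expression of type $(p,q)$, of no greater width, whose language contains $L(E)$.

*Proof.* Simplify away all zeros, so that every node has a nonempty language. Assign types from the root down, maintaining that all words of a node of type $(i,j)$ are walks from $i$ to $j$.

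Sums and leaves are immediate. At a product $G_1G_2$, fix $w_2\in L(G_2)$ and let $k$ be its first vertex, or $j$ if $w_2$ is empty. Every word of $G_1$ is then a walk from $i$ to $k$. Fixing one such word shows that every word of $G_2$ is a walk from $k$ to $j$.

At $F^*$ or $F^+$, the language contains both $w$ and $ww$ for $w\in L(F)$. Hence $i=j$, and $F$ can be given the same type. Finally, replace every $^+$ by $^*$. ∎

For a leaf $\ell\le G$, let $\operatorname{tag}_G(\ell)$ be the set of vertices occurring in the types of the nodes $H$ with $\ell\le H\le G$. Tags can only grow as $G$ moves upward.

If the type of $E$ lies in $T^2$, define $E|T$ by replacing with $0$ each maximal product whose middle vertex is outside $T$. This expression is typed over $T$, and its surviving leaves keep their tags. Its language contains every word of $L(E)$ that is a walk in $T$, because every middle vertex used in deriving a walk lies on that walk.

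Two words are *suffix-comparable* if one is a suffix of the other. *Prefix-comparable* is defined likewise. An expression $E$ *matches* a triple of words $(\sigma,\rho,\tau)$ if $L(E)$ contains a word $\sigma'\rho\tau'$ with $\sigma'$ suffix-comparable with $\sigma$ and $\tau'$ prefix-comparable with $\tau$. An unmatched triple remains unmatched when $\sigma$ is extended to the left or $\tau$ to the right.

An *$x$-excursion* is a nonempty walk from $x$ to $x$ with no other visit to $x$.

**Definition.** An expression typed over $V$, of type $(x,x)$, is *complete over $V$* if it matches every triple $(\sigma,\rho,\tau)$ such that $\sigma\rho\tau$ is a walk in $V$ and $\rho$ is an $x$-excursion.

An expression *covers* a nonempty set $T$ if every walk in $T$ is a factor of one of its words.

**Lemma 5.** Suppose a typed expression $G$ covers $T$ but none of its children does. Then $G=F^*$ has type $(z,z)$ with $z\in T$, and $F|T$ is complete over $T$.

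*Proof.* A leaf cannot cover $T$. Any two walks in $T$ can be joined by an edge. So there is a single nonempty walk $g$ in $T$ that is not a factor of any word of any child of $G$.

If $G$ were a sum or a product, the walk $geg$, with $e$ a connecting edge, would not be a factor of any of its words. Hence $G=F^*$, of some type $(z,z)$.

Let $w$ be a nonempty walk in $T$. With connecting edges $e,e'$, the walk $gewe'g$ is a factor of a concatenation of words of $F$. Each copy of $g$ contains in its interior a boundary between consecutive words of $F$. All such boundaries are at $z$, so $z\in T$. The words of $F$ between these two boundaries are walks in $T$, so they belong to $L(F|T)$.

If $w=\sigma\rho\tau$ with $\rho$ a $z$-excursion, then $\rho$ lies inside one of these words. That word shows that $F|T$ matches $(\sigma,\rho,\tau)$. ∎

## 3. Counting leaves with a given tag

**Proposition 6.** An expression $X$ that is complete over $V$ has at least $3^{|V|-1}$ letter leaves $\ell$ with $\operatorname{tag}_X(\ell)=V$.

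Call these leaves *full*, and let $X$ have type $(x,x)$. The proof is by induction on $|V|$ and occupies this section.

If $V=\{x\}$, then $X$ must contain the letter $a_{xx}$, which is full. Now let $|V|\ge2$ and put $N=3^{|V|-2}$. We must find $3N$ full leaves.

We use parses of words of $L(X)$. A parse assigns a leaf to each position of the word. The position is *under* $G$ if that leaf is at or below $G$. Each use of a node $G$ in the parse produces an interval, called a *$G$-block*, spelling a word of $L(G)$. The *past* and *future* of a position are the parts of the word strictly before and strictly after it.

### Step 1. Stars and their cores

Fix $v\in V$. We define expressions $G^v$ from the leaves upward. Let $G^\circ$ be $G$ with each child $H$ replaced by $H^v$.

- If $G^\circ$ covers $V-v$, call $G$ a *$v$-star* and put $G^v=1$.
- Otherwise put $G^v=G^\circ$.

No $G^v$ covers $V-v$. By Lemma 5, a $v$-star is therefore a star of type $(z,z)$ with $z\ne v$. In particular, replacing it by $1$ respects types.

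Choose a nonempty walk $g_v$ in $V-v$ that is not a factor of any word of any of the finitely many expressions $G^v$. It has the following property.

> **(A)** If an occurrence of $g_v$ lies inside a $G$-block, then one of its positions is under a $v$-star $K\le G$.

Otherwise, deleting the blocks of all $v$-stars contained in $G$ would leave a word of $G^v$ that still contains $g_v$.

Let $K$ be a $v$-star. Apply Lemma 5 to $K^\circ$ and then the induction hypothesis. This gives a set $C(K,v)$ of $N$ letter leaves of $K$ such that each satisfies

$$\operatorname{tag}_K(\ell)=V-v$$

and none lies in a $v$-star strictly below $K$. Call this set the *core* of the pair $(K,v)$.

**Distinct pairs have disjoint cores.** Suppose $C(K,v)$ and $C(K',v')$ share a leaf. We may assume $K\le K'$. Monotonicity of tags gives $V-v\subseteq V-v'$, so $v=v'$. Since $C(K',v)$ avoids lower $v$-stars, $K=K'$.

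Call $(K,v)$ *active* if $v$ occurs in the type of some node above $K$. The core of an active pair consists of full leaves. Since $v$ does not occur in the type of a $v$-star, we also have:

> **(B)** If $v$ occurs in the type of $G$ and $K\le G$ is a $v$-star, then $K<G$ and $(K,v)$ is active.

By completeness, some word of $X$ contains $g_x$. Thus an $x$-star exists by (A), and $(K,x)$ is active for every $x$-star $K$ by (B).

Three active pairs already give $3N$ full leaves. **We may therefore assume that there are one or two active pairs.**

### Step 2. Links

Let $P$ be a node of type $(v,u)$ with $v\ne u$. A *test* for $P$ is a triple $(\sigma,\rho,\tau)$ in which

- $\sigma$ is a walk in $V-u$ ending at $v$;
- $\rho$ is a walk from $v$ to $u$ whose interior vertices avoid both $u$ and $v$;
- $\tau$ is a walk in $V-v$ starting at $u$.

Call $P$ a *link* if it matches all its tests.

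If $P$ is a link, renaming $u$ as $v$ makes it complete over $V-u$. Indeed, each triple in the definition of completeness is the image of a test: rename $v$ as $u$ at the end of $\rho$ and throughout $\tau$. Apply the induction hypothesis to the renamed expression. Since the type of $P$ contains both $u$ and $v$, we conclude that a link has at least $N$ letter leaves with $\operatorname{tag}_P(\ell)=V$. These leaves are full.

Say that $P$ *activates* a pair $(K,y)$ if $y$ occurs in the type of some node $G$ with $K<G\le P$. Only active pairs can be activated.

If a leaf with $\operatorname{tag}_P(\ell)=V$ belongs to $C(K,y)$, then $\operatorname{tag}_K(\ell)=V-y$ forces $K<P$, and $P$ activates $(K,y)$. Hence:

> **(C)** A link that activates no pair contains at least $N$ full leaves outside all cores.

### Step 3. Entries, exits and barriers

Let $K$ be a $v$-star with an ancestor of source $v$. When we descend the tree, the source changes only on passing to the right child of a product. So the lowest ancestor of $K$ with source $v$ is a product $PG$, where $K\le G$ and $P$ has type $(v,u)$ with $u\ne v$. Call $P$ the *entry* of $(K,v)$.

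Symmetrically, if $K$ has an ancestor with target $v$, the lowest one is a product $GQ$ with $K\le G$. Call $Q$ the *exit* of $(K,v)$. Every pair $(K,x)$ has both an entry and an exit.

A *left barrier* for $(K,v)$ is a walk $\lambda$ that visits $v$, ends at a different vertex, and has this property:

> For every walk $h$ in $V-v$ continuing $\lambda$, including the empty walk, no position under $K$ in any parse has a past suffix-comparable with $\lambda h$.

A *right barrier* is defined symmetrically, using futures. The next claim has a mirror version for exits and right barriers, with the mirror proof.

**Claim 1.** Let $(K,v)$ have entry $P$, of type $(v,u)$, with right sibling $G$. Suppose $P$ is not a link. Then $(K,v)$ has a left barrier in each of the following cases:

(i) $G$ contains no $u$-star.

(ii) $G$ contains exactly one $u$-star $K'$, and $(K',u)$ has a left barrier $\lambda'$.

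*Proof.* Take an unmatched test $(\sigma,\rho,\tau)$ for $P$. Extend $\sigma$ to the left within $V-u$ so that it contains $g_u$. In case (ii), also make it start at the last vertex of $\lambda'$.

Suppose a position $p$ under $K$ has a past suffix-comparable with $\sigma\rho\tau h$, where $h$ is a walk in $V-v$ continuing $\sigma\rho\tau$. The position lies in a $G$-block that is immediately preceded by a $P$-block. So its past ends in $w_1w_2$, where $w_1\in L(P)$ and $w_2$ is the part of the $G$-block before $p$. The word $w_1w_2$ is also suffix-comparable with $\sigma\rho\tau h$. We show that

$$w_2\text{ ends with the whole word }\sigma\rho\tau h.\tag{2}$$

The word $w_1w_2$ is nonempty and starts at $v$. Only the first edge of $\rho\tau h$ starts at $v$. Therefore $w_1w_2=\sigma'\rho\tau h$, with $\sigma'$ suffix-comparable with $\sigma$.

If $|w_2|\le|\tau h|$, then $w_1=\sigma'\rho\tau'$ for a prefix $\tau'$ of $\tau h$. Then $P$ would match the test. Hence $|w_2|>|\tau h|$. But $w_2$ starts at $u$, and no edge of $\sigma\rho$ starts at $u$. This proves (2).

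By (2), the chosen occurrence of $g_u$ in $\sigma$ lies inside a $G$-block. By (A), it has a position $p'$ under a $u$-star contained in $G$.

In case (i) this is impossible, so $\sigma\rho\tau$ is a left barrier.

In case (ii), suppose the past of $p$ is suffix-comparable with $\lambda'\sigma\rho\tau h$. It is then suffix-comparable with $\sigma\rho\tau h$, so the argument above applies. The position $p'$ is under $K'$, and its past is suffix-comparable with $\lambda'h'$ for a prefix $h'$ of $\sigma$. Since $h'$ is a walk in $V-u$, this contradicts the choice of $\lambda'$. Thus $\lambda'\sigma\rho\tau$ is a left barrier. ∎

**Claim 2.** If $K$ is the only $x$-star, then $(K,x)$ has neither a left nor a right barrier. If $K_1,K_2$ are the only $x$-stars, then it is impossible that $(K_1,x)$ has a left barrier and $(K_2,x)$ has a right barrier.

*Proof.* Suppose otherwise, and call the given left and right barriers $\lambda$ and $\mu$. If only $\mu$ is given, let $\lambda$ be a non-loop edge leaving $x$. If only $\lambda$ is given, let $\mu$ be a non-loop edge entering $x$.

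Join $\lambda$ to $\mu$ by a walk $h$ in $V-x$ containing $g_x$. Both $\lambda$ and $\mu$ visit $x$, so $\lambda h\mu=\sigma\rho\tau$ for an $x$-excursion $\rho$ containing $h$.

By completeness, $X$ matches this triple. Parse a word witnessing the match. By (A), some position of $h$ is under an $x$-star. Its past is suffix-comparable with $\lambda h_1$, and its future is prefix-comparable with $h_2\mu$, for a prefix $h_1$ and a suffix $h_2$ of $h$. This contradicts the barrier of that star. ∎

### Step 4. The three cases

**Case 1: there is one active pair, $(K,x)$.**

Let $P$ be its entry, of type $(x,u)$. By (B), the right sibling of $P$ contains no $u$-star. Claims 1(i) and 2 show that $P$ is a link. Symmetrically, the exit $Q$ is a link. The subtrees $P,K,Q$ are disjoint, and each contains $N$ full leaves.

In the remaining cases, two cores supply $2N$ full leaves. By (C), it suffices to find a link that activates no pair.

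**Case 2: the active pairs are $(K_1,x)$ and $(K_2,x)$.**

If the two subtrees are disjoint, number them so that $K_1$ is to the left of $K_2$. If they are nested, number them arbitrarily. In either case, neither the entry of $(K_1,x)$ nor the exit of $(K_2,x)$ contains $K_1$ or $K_2$. So neither activates a pair.

If neither were a link, (B), Claim 1(i) and its mirror version would give a left barrier for $(K_1,x)$ and a right barrier for $(K_2,x)$. This contradicts Claim 2.

**Case 3: the active pairs are $(K,x)$ and $(K',y)$, with $y\ne x$.**

Here $K=K'$ is allowed. We first find a link $Y$ such that

> **(L)** either $Y$ is the entry of $(K,x)$, or $Y$ is the entry of $(K',y)$ and no node $H$ with $K\le H\le Y$ has source $x$.

Let $P$ be the entry of $(K,x)$, of type $(x,u)$, with right sibling $G$. By the definition of an entry,

$$\text{no node }H\text{ with }K\le H\le G\text{ has source }x.\tag{3}$$

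If $P$ is a link, take $Y=P$. Otherwise, Claims 1(i) and 2 show that $G$ contains a $u$-star. By (B), $u=y$, and $K'$ is the only $y$-star in $G$.

Since $G$ has source $y$, the pair $(K',y)$ has an entry $P'<G$. Let its type be $(y,u')$, and let $G'<G$ be its right sibling. The node $G'$ contains no $u'$-star. Indeed, $u'\ne y$, so by (B) such a star would force $u'=x$ and $K<G'$, contrary to (3).

If $P'$ were not a link, Claim 1(i) would give a left barrier for $(K',y)$. Claim 1(ii) would then give one for $(K,x)$, contrary to Claim 2. So $Y=P'$ is a link, and (L) follows from (3).

Symmetrically, there is a link $Z$ such that

> **(R)** either $Z$ is the exit of $(K,x)$, or $Z$ is the exit of $(K',y)$ and no node $H$ with $K\le H\le Z$ has target $x$.

Suppose that each of $Y$ and $Z$ activates a pair. An entry does not contain its own star. Hence $Y$ contains one of $K,K'$, and its right sibling contains the other. So $Y$ is the left child of the lowest common ancestor $M$ of $K$ and $K'$. Likewise, $Z$ is the right child of $M$.

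By left–right symmetry, assume $K\le Y$ and $K'\le Z$. Then $Y$ is not the entry of $(K,x)$, so by (L) no node from $K$ up to $Y$ has source $x$. Also, $Z$ is not the exit of $(K',y)$, so by (R) it is the exit of $(K,x)$. Thus $M$ is the lowest ancestor of $K$ with target $x$, and no node from $K$ up to $Y$ has target $x$.

Therefore $Y$ does not activate $(K,x)$. It does not activate $(K',y)$ either, since it does not contain $K'$. This contradiction shows that one of $Y,Z$ activates no pair, and completes the proof of Proposition 6. ∎

**Corollary 7.** Let $E$ be typed over $V$, of type $(x,x)$, and suppose $L(E)$ contains every $x$-excursion in $V$. Then $E$ has width at least $4^{|V|-1}$.

*Proof.* For $x\in T\subseteq V$, the language of $E|T$ contains all $x$-excursions in $T$. So $E|T$ is complete over $T$: take $\sigma'$ and $\tau'$ empty. By Proposition 6, $E$ has at least $3^{|T|-1}$ letter leaves with tag exactly $T$. These sets of leaves are disjoint for different $T$, and

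$$\sum_{x\in T\subseteq V}3^{|T|-1}=4^{|V|-1}.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

### Upper bounds

These come from classical state elimination, which we verify in a partial Conway semiring. Write

$$A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad B=a+bd^*c,$$

with $d$ of size $1\times1$. The sum star and product star identities hold for matrices over $D$ of compatible sizes [1, Theorem 3.5]. Hence

$$(d+ca^*b)^*=d^*(ca^*bd^*)^*=d^*+d^*ca^*(bd^*ca^*)^*bd^*=d^*+d^*cB^*bd^*.$$

The lower left block of $A^*$ equals $d^*cB^*$ [1, equation (18)]. Splitting $\alpha$ and $\beta$ accordingly, (1) gives

$$\alpha A^*\beta=\alpha''d^*\beta''+(\alpha'+\alpha''d^*c)\,B^*\,(\beta'+bd^*\beta''),\tag{4}$$

where $\alpha'',\beta''$ are the last entries and $\alpha',\beta'$ are the remaining parts.

Apply (4) repeatedly. Stars are applied only to elements of $D$. After $k$ steps, every entry of the remaining matrix and vectors has an expression of width $4^k$. The next summand split off therefore has width $3\cdot4^k$. The total is

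$$\sum_{k=0}^{n-1}3\cdot4^k=4^n-1.$$

This proves Theorem 1(1). Adding the letter $a_{st}$ gives the upper bound in Theorem 2(1).

By (1), $(A^*)_{11}$ is the star of the entry left after eliminating states $n,\dots,2$. This expression has width $4^{n-1}$, as required in Theorems 1(3) and 2(2). Indexing the vertices by $H$ and replacing $a_{pq}$ by the letter $p^{-1}q$ gives the upper bound in Theorem 2(4).

For Theorem 2(3), eliminate all states except $1$ and $2$. Then use $(a+bd^*c)^*bd^*$, in which each of the six entries has width $4^{n-2}$.

### Lower bounds

**Theorem 2(1) and (2).** Part (2) follows from Lemma 4 and Corollary 7. For part (1), apply Lemma 4 and identify $s$ and $t$ as a single vertex $x$. The resulting language contains all $x$-excursions on $n+1$ vertices, so Corollary 7 gives $4^n$.

**Theorem 2(3).** Apply Lemma 4 to obtain $E$ of type $(1,2)$. For each $T\supseteq\{1,2\}$, the expression $E|T$ covers $T$. Apply Lemma 5 and Proposition 6 to a lowest node of $E|T$ that covers $T$. This gives $3^{|T|-1}$ letter leaves whose tag at that node is $T$. Their tag in $E$ is also $T$, because $E|T$ is typed over $T$. Summing over $T$ gives $3\cdot4^{n-2}$.

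**Theorem 2(4).** Write $[w]$ for the product in $H$ of a word $w$. Repeat the proof of Lemma 4 with root type $(1,1)$, replacing "$w$ is a walk from $p$ to $q$" by "$p[w]=q$". At a product of type $(p,q)$, the middle vertex is $q[w_2]^{-1}$.

Relabel each letter leaf of type $(p,q)$ by $a_{pq}$. A walk starting at $1$ is determined by its sequence of labels $p^{-1}q$. So the resulting typed expression generates every closed walk at $1$, and Corollary 7 applies.

**Theorem 1(2) and (3).** A morphism $\mathbb K\to\mathbb B$, applied coefficientwise, preserves sums, products and stars of proper series. It sends scalars to $0$ or $1$ and does not change the width of an expression.

An expression for $(A^*)_{11}$ thus becomes an expression for the language in Theorem 2(2). For an expression denoting $\alpha A^*\beta$, read $\alpha_i$ as $a_{si}$ and $\beta_j$ as $a_{jt}$, and add the single letter $a_{st}$. This gives an expression for the language in Theorem 2(1). The bounds $4^{n-1}$ and $4^n-1$ follow.

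Finally, an expression valid in all partial Conway semirings is valid for $S=S_0=\mathbb B\langle\!\langle\Gamma^*\rangle\!\rangle$, so it too has width at least $4^n-1$. ∎

## 5. Removing the Conway identities

Matrix closure under the fixed point identities alone was studied by Lehmann [11]. We now prove Theorem 3 under these identities. Note that they imply $0^*=1$.

**Behaviors are rational.** We claim that if $A$ has entries in $\mathrm{Rat}'$, then $A^*=I+A'$ for a matrix $A'$ over $\mathrm{Rat}'$. In dimension one this is $a^*=1+a^+$.

In (1), the induction hypothesis for $a$ and $d$ shows that $bd^*$, $ca^*$, $a+bd^*c$ and $d+ca^*b$ have entries in $\mathrm{Rat}'$. Applying it again to the last two matrices proves the claim. Therefore $\alpha A^*\beta=\alpha\beta+\alpha A'\beta\in\mathrm{Rat}$.

**Rational elements are behaviors.** To *eliminate* state $k$ means to replace each other entry $A_{ij}$ by $A_{ij}+A_{ik}A_{kk}^*A_{kj}$ and delete $k$. A *gadget for $r$* is a two-sided transition matrix, with zero first column and zero second row, such that eliminating the states $n,n-1,\dots,3$ in this order leaves

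$$\begin{pmatrix}0&r\\0&0\end{pmatrix}.$$

We can insert a gadget between states $p$ and $q$ of another matrix, with $p=q$ allowed. To do so, identify its states $1,2$ with $p,q$, add the weights of parallel transitions, and keep its other states new. Eliminating these new states in their prescribed order replaces the gadget by a transition of weight $r$ from $p$ to $q$. We always number them so that they are eliminated first.

Every element of $\mathrm{Rat}'$ has a gadget:

- For $r\in\Sigma\cup\{0\}$, use the displayed matrix.
- For $xry$ with $x,y\in S_0$, multiply the first row of a gadget for $r$ on the left by $x$, and its second column on the right by $y$.
- For $r+r'$, insert both gadgets between $1$ and $2$.
- For $rr'$, insert them at $(1,3)$ and $(3,2)$. Elimination gives $r0^*r'=rr'$.
- For $r^+$, insert copies of a gadget for $r$ at $(1,2)$, $(1,3)$, $(3,3)$ and $(3,2)$. Elimination gives $r+rr^*r=r(1+r^*r)=r^+$.

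If $A$ is a gadget for $r$, repeated use of (1) shows that the upper left $2\times2$ block of $A^*$ is

$$\begin{pmatrix}0&r\\0&0\end{pmatrix}^*=\begin{pmatrix}1&r\\0&1\end{pmatrix}.$$

For $x\in S_0$, the vectors $\alpha=(1,x,0,\dots,0)$ and $\beta=(0,1,0,\dots,0)^{\mathsf T}$ give the behavior $r+x$. This proves Theorem 3. ∎

**The hypothesis is strictly weaker.** On languages over $\{a,b\}$, let $L^\circledast$ be the usual star, except that $\{\varepsilon\}^\circledast=\{a,b\}^*$. Both fixed point identities hold. The sum star identity fails, because $(1+a)^\circledast=a^*$ while $1^\circledast(a1^\circledast)^\circledast=\{a,b\}^*$.

**Theorem 3 implies the theorem of [1].** It suffices to convert a two-sided automaton in a partial Conway semiring into an ordinary one. After adding isolated states, write $A=BC$ with square matrices $B,C$ as follows. Give each term $xay$ of each entry $A_{ij}$ its own index $k$, and put $B_{ik}=xa$ and $C_{kj}=y$. All other entries are zero.

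Square matrices form a partial Conway semiring [1, Corollary 3.6], so

$$\alpha A^*\beta=\alpha\beta+\alpha B(CB)^*C\beta.$$

In a partial Conway semiring, (1) holds for every block decomposition with square diagonal blocks [1, Theorem 3.8]. The right side is therefore the behavior of the ordinary automaton

$$\left((1,0),\ \begin{pmatrix}0&\alpha B\\0&CB\end{pmatrix},\ \begin{pmatrix}\alpha\beta\\C\beta\end{pmatrix}\right).$$
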